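\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Slicing the Boolean Cube by Affine Hyperplanes:\\ Beyond $n/\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(n)$ be the least number of affine hyperplanes that slice all the edges of the $n$-dimensional Boolean cube. It is conjectured that $S(n)$ has order $n$, and the best lower bound so far has order $n/\log n$. We prove, with no assumption on the coefficients, that
\[
S(n)>\frac{n}{\sqrt{\log n}\,(\log\log n)^{22}}
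\]
for all large $n$. In fact, this many hyperplanes always leave a vertex at which $n-o(n)$ edges are unsliced. The proof is a version of the polynomial method in which each affine form is replaced by a sine of that form. As an application, we get the same lower bound for the first layer of any layered threshold circuit computing parity.
\end{abstract}

\paragraph{Notations.} Logarithms are natural. For a vector $a$, $|a|$ is its Euclidean norm, $a^F$ is its restriction to the coordinates in $F$, and $|a|_*^2=\sum_i\min(1,a_i^2)$. The function $|\cdot|_*$ is subadditive. For a matrix, $\|\cdot\|$ is the operator norm. For a function on a cube, it is the $L^2$ norm under the uniform probability measure. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\section{Introduction and overview}

All hyperplanes in this work are real, and the Boolean cube is $\{\pm1\}^n$. A hyperplane \textsf{slices} an edge of the cube if the two endpoints lie strictly on opposite sides of it.

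\subsection{Our hyperplane slicing problem}

Alon and F\"uredi~\cite{AF} determined how many hyperplanes are needed to cover all the vertices of the cube but one. Venkitesh~\cite{V} extended this to covers of arbitrary symmetric sets, among them the set of even vertices and the set of odd vertices. The corresponding question for edges is older and is still open. A family of hyperplanes missing the vertices slices all the edges whenever it separates every even vertex from every odd vertex.

\begin{problem}\label{prob}
Find the order of growth of $S(n)$, the least number of hyperplanes that slice all the edges of $\{\pm1\}^n$.
\end{problem}

The coordinate hyperplanes give $S(n)\le n$, and the conjectured answer is $\Theta(n)$ (see~\cite{SX1}). Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large. For any family of at most
\[
\frac{n}{\sqrt{\log n}\,(\log\log n)^{22}}
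\]
hyperplanes in $\R^n$, there is a vertex of $\{\pm1\}^n$ at which only $O(n/\log\log n)$ of the $n$ incident edges are sliced. In particular, $S(n)\ge n/(\log n)^{1/2+o(1)}$.
\end{theorem}

This does not prove the conjecture. It reduces the gap between the known bounds from a factor $\log n$ to a factor $(\log n)^{1/2+o(1)}$.

\subsection{Related work}

The earlier progress on Problem~\ref{prob} is as follows.
\begin{itemize}
\item O'Neil~\cite{ON} proved $S(n)=\Omega(\sqrt n)$ in 1971. Up to logarithmic factors, the exponent was raised to $0.51$ by Yehuda and Yehudayoff~\cite{YY}, to $2/3$ by Klein~\cite{K}, and to $13/19$ by Sauermann and Xu~\cite{SX1}.
\item Xie~\cite{X} proved $S(n)\ge n^{1-o(1)}$, again finding a vertex with $n-o(n)$ unsliced edges. Wang and Zhang~\cite{WZ} obtained $S(n)=\Omega(n/\log n)$; we quote this bound from the account in~\cite{TV}.
\item Sauermann and Xu~\cite{SX2} gave a linear lower bound for hyperplanes with bounded integer coefficients, by reducing to a covering problem.
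\item Paterson (see~\cite{S}) showed $S(n)\le\lceil5n/6\rceil$, and Soiffer et al.~\cite{So} improved this to $4n/5+O(1)$.
\end{itemize}

Several of our tools have predecessors. Fixing coordinates at random to dispose of normals with many scales is due to Yehuda and Yehudayoff, who also brought Bang's lemma~\cite{B} to this problem. The maximization in Lemma~\ref{lem:thin} is a smooth form of Bang's argument. A semidefinite program like the one in Lemma~\ref{lem:scale} is used by Xie. Bounding covers through the degree of a product of affine forms is the method of~\cite{AF,LR,V,SX2}. The use of a dominant monomial in Lemma~\ref{lem:escape} is a quantitative relative of the Combinatorial Nullstellensatz~\cite{A}.

\subsection{Products of sines: an outline of the proof}

Let $H_1,\ldots,H_m$ be affine forms defining the hyperplanes. In this outline we ignore powers of $\log\log n$. We sample a vertex with probability proportional to $f^2$, where $f$ is a product of powers of functions $\sin(\omega_jH_j)$. Such a vertex tends to be far from the hyperplanes.

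The \emph{Thinning Lemma} finds a large face on which almost all the $\omega_j$ can be taken so small that $f$ has Fourier degree about $D=m^2/n$, rather than $m$.

We then pass through $O(\log n)$ levels. Level $\ell$ deals with the hyperplanes that are responsible for about $\ell$ sliced edges at the sampled vertex. We reweight $f^2$ so as to expose these hyperplanes, and the degree bound shows that there are at most about $D/\ell$ of them. Exposing a hyperplane uses up its factor in $f$. The \emph{Escape Lemma} supplies new factors, at the price of fixing about $D$ coordinates. It changes the degree and the distribution so little that the conclusions of the earlier levels survive.

Altogether about $D\log n$ directions are fixed or sliced. This is $o(n)$ when $m$ is somewhat smaller than $n/\sqrt{\log n}$.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes the parameters and collects tools. Section~\ref{sec:lemmas} proves the Thinning Lemma and the Escape Lemma. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:appl} gives an application and an open problem.

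\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large, and
\begin{gather*}
L=\log n,\qquad w=\lceil\log L\rceil,\qquad m=\Big\lfloor\frac n{\sqrt L\,w^{21}}\Big\rfloor,\qquad K=\frac n{mw^7},\\
E=\frac n{Lw^{26}},\qquad D=w^9E,\qquad\gamma=20w^3,\qquad\alpha=\gamma+1,\qquad\delta=\frac1{8\alpha}.
\end{gather*}
Note that $K\le L$, $m/E\le L$ and $m/K\le E/w^9$.

By adding hyperplanes, it suffices to prove Theorem~\ref{thm:main} for exactly $m$ forms $H_j$. Let $a_j=(a_{ji})_i$ be the coefficient vector of $H_j$. Sliced edges stay sliced under small perturbations. So we assume that all the $a_{ji}$ are nonzero and that no $H_j$ vanishes at a point of $\{0,\pm1\}^n$.

For $g:\{\pm1\}^F\to\mathbb C$, write $g(x)=\sum_{V\subseteq F}\hat g(V)x^V$. For $\rho\ge1$, define the norm
\[
\|g\|_{(\rho)}^2=\sum_V|\hat g(V)|^2\rho^{|V|}.
\]
If $x^{\oplus i}$ denotes $x$ with its $i$-th coordinate flipped, then
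\begin{equation}\label{eq:inf}
\sum_i\Ex|g(x)-g(x^{\oplus i})|^2=4\sum_V|V|\,|\hat g(V)|^2.
\end{equation}

We need three published results. The first is stated after rescaling and letting its error parameter tend to zero.

\begin{theorem}[Lovett and Meka~\cite{LM}]\label{thm:LM}
Let $p\in[0,1]^k$. Let $v_j\in\R^k$ and $c_j\ge0$ be finitely many vectors and thresholds with $\sum_je^{-c_j^2/16}\le k/16$. Then some $p'\in[0,1]^k$ has at least $k/2$ coordinates in $\{0,1\}$ and satisfies $|\langle v_j,p'-p\rangle|\le c_j|v_j|$ for all $j$.
\end{theorem}

\begin{theorem}[Talagrand~\cite{T}]\label{thm:Tal}
If $z$ has independent coordinates in $[-1,1]$ and $\psi$ is convex and $1$-Lipschitz, then $\Pr(\psi(z)\ge\Ex\psi(z)+u)\le Ce^{-cu^2}$ for all $u\ge0$.
\end{theorem}

\begin{theorem}[Cartan's estimate, {\cite[Lecture 11]{Le}}]\label{thm:Cartan}
Let $\psi$ be an entire function with $\psi(0)=1$, and let $0<\eta<1$. Outside a union of discs whose radii sum to at most $\eta$, every $t$ with $|t|\le1$ satisfies
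\[
\log|\psi(t)|\ge-\log(15e^3/\eta)\cdot\log\max_{|z|=2e}|\psi(z)|.
\]
\end{theorem}

The next lemma assigns to each form a range $R_j$, and to each coordinate a price $\lambda_i$.

\begin{lemma}\label{lem:scale}
Let $a_1,\ldots,a_N\in\R^G$ and $t_1,\ldots,t_N,P>0$. Let $\Phi(G)$ be the maximum of $\sum_j\log(t_j^2+a_j^T\Gamma a_j)$ over all $\Gamma\succeq0$ with $\Gamma_{ii}\le1$ and $\tr\Gamma\le P$. For a maximizer $\Gamma$, put $R_j^2=t_j^2+a_j^T\Gamma a_j$, and let $A$ be the matrix with rows $a_j/R_j$. There are $\lambda_0\ge0$ and $\lambda_i\ge0$ $(i\in G)$ such that, with $\Delta=\diag(\lambda_0+\lambda_i)$, the following hold.
\begin{enumerate}[(a)]
\item $A^TA\preceq\Delta$ and $A^TA\Gamma=\Delta\Gamma$. Further, $\lambda_i=0$ if $\Gamma_{ii}<1$, and $\lambda_0=0$ if $\tr\Gamma<P$.
\item $\lambda_0P+\sum_{i\in G}\lambda_i=\tr(\Delta\Gamma)=\sum_ja_j^T\Gamma a_j/R_j^2\le N$.
\item Deleting the coordinate $i$ gives $\Phi(G\setminus\{i\})\le\Phi(G)-\lambda_i$.
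\end{enumerate}
\end{lemma}
\begin{proof}
The program is concave and strictly feasible, and the gradient of the objective at $\Gamma$ is $A^TA$. So (a) is the Karush--Kuhn--Tucker condition, and (b) follows by taking traces. If $\Gamma'$ is feasible with $\Gamma'_{ii}=0$, then
\[
\sum_j\frac{t_j^2+a_j^T\Gamma'a_j}{R_j^2}\le\sum_j\frac{t_j^2}{R_j^2}+\tr(\Delta\Gamma')\le N-\lambda_i.
\]
Now (c) follows from $\log u\le u-1$.
\end{proof}

\section{Two main lemmas}\label{sec:lemmas}

\subsection{The Thinning Lemma}

Our first lemma finds a large face whose center is far from almost all the hyperplanes.

\begin{lemma}[Thinning Lemma]\label{lem:thin}
There is a point $y\in\{0,\pm1\}^n$ whose set $F$ of zero coordinates has size $n-O(n/w)$, and a set $J$ of $m-o(E)$ indices, such that
\[
\sum_{j\in J}\frac{a_j^F(a_j^F)^T}{H_j(y)^2}\preceq o(1)I\qquad\text{and}\qquad\sum_{j\in J}\frac{|a_j^F|^2}{H_j(y)^2}=o(E).
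\]
\end{lemma}
\begin{proof}
\emph{Step 1: removing heavy coordinates.} For a face with free set $G$, let $b_j$ be the value of $H_j$ at its center, $\sigma_j=|a_j^G|$ and $\nu_j^2=\sigma_j^2+L^{-8}b_j^2$. Start with the whole cube. While some free $i$ has $\sum_ja_{ji}^2/\nu_j^2>1/K$, charge $a_{ji}^2/\nu_j^2$ to each $j$, and then fix $x_i$ uniformly at random.

We claim that the expected total charge to each $j$ is $O(w)$. Let $\beta\le n$ be the supremum of this expectation over all forms in at most $n$ variables and all adaptive orders of fixing all the variables. Divide time into epochs. An epoch that begins with $\sigma_j=\sigma$ ends as soon as $\sigma_j\le\sigma/M$, where $M\ge2$ is a constant. The charge in an epoch is at most $M^2$.

The change of $b_j$ in the first epoch is a martingale sum with mean zero, second moment at least $\sigma^2/2$ and fourth moment $O(\sigma^4)$. So with probability at least $c_1$, the epoch ends with $|b_j|\ge c_1\sigma$, where $c_1>0$ does not depend on $M$. Take $M=4/c_1$. By the maximal inequality, $|b_j|\ge c_1\sigma/2$ then holds forever with probability at least $3/4$. While it holds, the $k$-th later epoch is charged $O(\min(1,L^8M^{-2k}))$, and these charges sum to $O(w)$. Hence $\beta\le O(w)+(1-3c_1/4)\beta$, proving the claim.

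The expected number of steps is therefore $O(Kmw)=O(n/w^6)$. So there is a face with $|G|=n-O(n/w^6)$ and
\begin{equation}\label{eq:light}
\sum_ja_{ji}^2/\nu_j^2\le1/K\qquad(i\in G).
\end{equation}
From now on, all forms are restricted to this face.

\emph{Step 2: moving away from the hyperplanes.} Apply Lemma~\ref{lem:scale} with $t_j^2=K\nu_j^2$ and $P=2n$. Then $\lambda_0=0$, and $|Ap|^2\le m$ for all $p\in[-1,1]^G$. Put $\bar\Gamma=\Gamma+K\sum_ja_ja_j^T/\nu_j^2$. By \eqref{eq:light}, $\bar\Gamma_{ii}\le2$.

Call $j$ \emph{remote} if $a_j^T\bar\Gamma a_j<R_j^2/4$. We have $a_j^T\bar\Gamma a_j\ge a_j^T\Gamma a_j+K\sigma_j^4/\nu_j^2$. So a remote $j$ satisfies $\nu_j^2>2\sigma_j^2$ and $R_j^2<\frac43K\nu_j^2$, and therefore $|b_j|\ge L^3R_j$.

Let $\psi$ be the even convex function with $\psi(0)=0$ and
\[
\psi''(u)=\frac1{(1/K+|u|)(1+|u|)}.
\]
Then $|\psi'|=O(w)$. Put $\lambda_i'=\lambda_i+m/n$, and let $p$ maximize
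\[
\sum_j\psi\big(H_j(p)/R_j\big)-\sum_i\lambda_i'\cosh(w^2p_i)
\]
over $[-1,1]^G$. Comparison with $p=0$ gives $\sum_i\lambda_i'\cosh(w^2p_i)=O(wm)$. Put $\eta_i=w^4\lambda_i'\cosh(w^2p_i)$ and $G^\circ=\{i:|p_i|<1\}$. It follows that
\[
\sum_i\eta_i=O(w^5m),\qquad\sum_i|p_i|=O(n/w),\qquad\sum_{i\notin G^\circ}\lambda_i=O(wme^{-w^2}).
\]
Let $r_j=|H_j(p)|+R_j/K$. The second order condition on $G^\circ$ is
\begin{equation}\label{eq:hess}
\sum_j\frac{a_j^{G^\circ}(a_j^{G^\circ})^T}{r_j(R_j+|H_j(p)|)}\preceq\diag(\eta_i).
\end{equation}

Discard the remote $j$ with $|H_j(p)|<R_j$. There are $O(m/L^6)$ of them, since $|Ap|^2\le m$. Also discard the $j$ for which the part $a'$ of $a_j$ outside $G^\circ$ has $a'^T\bar\Gamma a'\ge R_j^2/16$. There are at most $32\sum_{i\notin G^\circ}\lambda_i$ of these. Every remaining $j$ with $|H_j(p)|<R_j$ has $(a_j^{G^\circ})^T\bar\Gamma a_j^{G^\circ}\ge R_j^2/16$. Taking the trace of \eqref{eq:hess} against $\bar\Gamma$, and using $R_j/r_j\le1$ for the other $j$, we get
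\begin{equation}\label{eq:Rr}
\sum_{j\text{ remaining}}R_j/r_j=O(w^5m).
\end{equation}
So we may also discard the $O(w^5m/K)$ indices with $|H_j(p)|<R_j/K$. Only $o(E)$ indices have been discarded, and the others have $|H_j(p)|\ge r_j/2$. All sums below are over the remaining indices.

\emph{Step 3: rounding.} Call $i$ \emph{ordinary} if $\eta_i\le1/(wK)$. All but $O(n/w)$ coordinates are ordinary. Give each ordinary $i$ one of the intervals $[-1,0]$, $[0,1]$ that contains $p_i$, and give every other $i$ the interval $[-1,1]$. We will move each coordinate to an endpoint of its interval.

For $W\subseteq G$, by \eqref{eq:light}, \eqref{eq:Rr} and $R_j/r_j\le K$,
\begin{equation}\label{eq:W}
\sum_j\frac{|a_j^W|}{r_j}\le\Big(\sum_j\frac{|a_j^W|^2}{R_j^2}\Big)^{1/2}\Big(\sum_j\frac{R_j^2}{r_j^2}\Big)^{1/2}=O\big(\sqrt{w^5|W|m/K}\big).
\end{equation}
Let $W$ be the set of coordinates not yet at an endpoint. Suppose $|W|>w^{12}m/K$. By \eqref{eq:W}, only $O(|W|/\sqrt w)$ indices have $|a_j^W|>r_j/w^3$. Rescale the intervals to $[0,1]$ and apply Theorem~\ref{thm:LM}. Use the threshold $0$ for these forms, and the threshold $w$ for the other forms. Use the threshold $0$ also for the sum of the absolute values of the ordinary coordinates, which is linear on our box. This halves $W$ and changes each $H_j$ by $O(r_j/w^2)$.

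After $O(w)$ repetitions, $|W|\le w^{12}m/K$. Round these last coordinates independently, preserving their means. By \eqref{eq:W}, for some outcome only $O(w^{8.5}m/K)=o(E)$ forms change by more than $r_j/8$ in this last step. Discard them, and let $J$ be the set of indices left.

The resulting point $y$ has $|H_j(y)|\ge r_j/4$ for $j\in J$. Its set $F$ of zero coordinates consists of ordinary coordinates in $G^\circ$, and $|F|=n-O(n/w)$. Since $R_j+|H_j(p)|\le Kr_j$, \eqref{eq:hess} gives $\sum_Ja_j^F(a_j^F)^T/r_j^2\preceq I/w$. Applying \eqref{eq:hess} to one term at a time, and then \eqref{eq:Rr}, gives
\[
\sum_J\frac{|a_j^F|^2}{r_j^2}\le\frac1{wK}\sum_J\Big(1+\frac{R_j}{r_j}\Big)=O(w^4m/K)=o(E).\qedhere
\]
\end{proof}

\subsection{The Escape Lemma}

Our second lemma says that a function of low degree cannot confine many affine forms near zero. We first need to steer a sufficiently flat polynomial towards a prescribed point. Put $\Lambda=w^7$.

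\begin{lemma}\label{lem:steer}
Let $G=G_1\sqcup\cdots\sqcup G_d$ with $d\le2w$, and write $G_{\le k}=G_1\cup\cdots\cup G_k$. Let $X_k=w^{k-d+2}N$. Assume that $X_1\ge L$, and that $|G_{\le k}|\le X_k$ for $k<d$. Suppose that
\begin{itemize}
\item $A$ is an $N\times G$ matrix whose column blocks satisfy $\|A_k\|^2\le2wN/X_k$;
\item $q\in[-1,1]^G$ has $|q|^2\le X_d$, and $q_i=\pm1$ for $i\notin G_d$;
\item $Q$ is a real multilinear polynomial with $Q(0)=1$ and $\sum_{U\subseteq G_{\le k}}\hat Q(U)^2\Lambda^{|U|}\le e^{2X_k/\Lambda}$ for all $k$.
\end{itemize}
Then at least an $e^{-3X_d}$ fraction of the points $z\in\{\pm1\}^G$ satisfy $|Q(z)|\ge e^{-X_d}$ and $|A(z-q)|^2=O(N/w)$.
\end{lemma}
\begin{proof}
Let $\kappa=w^{-6}$. We choose the blocks $z_1,z_2,\ldots$ in turn so that $|Q(z_1,\ldots,z_k,0)|\ge e^{-\kappa X_k}$. Given the earlier blocks, put $Q_k(z)=Q(z_1,\ldots,z_{k-1},z,0)$. Then $|Q_k(0)|\ge e^{-X_k/\Lambda}$, and Cauchy--Schwarz gives
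\[
\|Q_k\|_{(\Lambda)}^2\le e^{2X_k/\Lambda}(1+1/\Lambda)^{|G_{\le k-1}|}\le e^{3X_k/\Lambda}.
\]
Let $q_k$ be the $k$-th block of $q$. For complex $t$ we have $|Q_k(tq_k)|^2\le\|Q_k\|_{(\Lambda)}^2e^{|t|^2X_k/\Lambda}$. By Theorem~\ref{thm:Cartan} with $\eta=\kappa/4$, some $t\in[1-\kappa,1]$ has
\[
|Q_k(tq_k)|\ge e^{-O(X_k\log w/\Lambda)}=e^{-o(\kappa X_k)}.
\]
Let $z_k$ consist of independent signs with mean $tq_k$. Then $\Ex Q_k(z_k)=Q_k(tq_k)$. Expanding at $tq_k$ and applying Cauchy--Schwarz to each derivative,
\[
\Ex Q_k(z_k)^2\le\sum_U\big(\partial_UQ_k(tq_k)\big)^2\le\|Q_k\|_{(\Lambda)}^2\,e^{|q_k|^2/(\Lambda-1)}=e^{o(\kappa X_k)}.
\]
By the Paley--Zygmund inequality, $|Q_k(z_k)|\ge e^{-\kappa X_k}$ with probability at least $2e^{-\kappa X_k}$. By Theorem~\ref{thm:Tal}, with probability at least $e^{-\kappa X_k}$ we have in addition
\[
|A_k(z_k-q_k)|\le\Ex|A_k(z_k-q_k)|+C\|A_k\|\sqrt{\kappa X_k}.
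\]
For $k<d$ we have $\Ex|z_k-q_k|^2\le2\kappa X_k$, so the right side is $O(\sqrt{N/w^5})$. For $k=d$, the expectation is at most $(\sqrt N+\kappa|q_d|)\|A_d\|$, so the right side is $O(\sqrt{N/w})$. Summing over $k$ gives the required bound on $|A(z-q)|$.

Fix one successful choice of $z_1,\ldots,z_{d-1}$. It has uniform probability at least $2^{-X_d/w}$. The density of $z_d$ with respect to the uniform measure has second moment at most $e^{X_d}$. So the successful $z_d$ have uniform probability at least $e^{-2\kappa X_d-X_d}$. This completes the proof.
\end{proof}

\begin{lemma}[Escape Lemma]\label{lem:escape}
Consider a face with free set $F$, where $|F|\ge n/2$. Let $g$ be a real function on it with $\|g\|=1$ and $\|g\|_{(1+\delta)}^2\le e^{\delta D}$. Take any $N$ of the forms $H_j$, where $1\le N\le2E$. Then there are a set $T\subseteq F$ of size $O(w^{16}D)$, a set $J$ of at least $cN$ of these indices, and numbers $\omega_j>0$ such that, with $\varphi_j=\omega_ja_j^{F\setminus T}$,
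\begin{enumerate}[(a)]
\item $\sum_{j\in J}\varphi_{ji}^2\le L^{-11}$ for every $i\in F\setminus T$;
\item $\big|\sum_{j\in J}\epsilon_j\varphi_j\big|_*^2\le2nL^{-10}$ for every $\epsilon\in\{0,\pm1\}^J$;
\item $\Ex\big[g^2\prod_{j\in J}\sin^{2\alpha}(\omega_jH_j)\big]\ge e^{-O(\alpha wN)}$, and none of these sines vanishes at a vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Pr_g$ for the probability measure with density $g^2$.

\emph{Step 1: the largest coefficients.} Choose disjoint blocks of $\lceil256D/N\rceil$ coordinates, one for each $j$ in turn. The block of $j$ consists of the unused coordinates with the largest $|a_{ji}|$. Let $t_j$ be the least $|a_{ji}|$ in this block, and let $T_0$ be the union of the blocks. Thus $|a_{ji}|\le t_j$ for $i\in F\setminus T_0$.

Jensen's inequality gives $\sum_V|V|\hat g(V)^2\le2D$. By \eqref{eq:inf}, at least half of the blocks contain a coordinate $i$ with $\Ex(g(x)-g(x^{\oplus i}))^2\le1/16$. For such a block $j$, no edge in direction $i$ has $|H_j|<t_j$ at both ends. Hence
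\[
\|g1_{|H_j|<t_j}\|\le\|g1_{|H_j|\ge t_j}\|+\tfrac14,
\]
and so
\begin{equation}\label{eq:tj}
\Pr{}_g(|H_j|\ge t_j)\ge1/8.
\end{equation}
Keep only these indices, and let $N$ now denote their number.

In Steps 2--4 we find $X_*=O(w^{16}D)$ and numbers $\rho_j>0$ with two properties.
\begin{enumerate}[(i)]
\item With $\Pr_g$-probability at least $e^{-O(w^2N)}$, at least $cN$ indices satisfy $|H_j|\ge\rho_j/64$.
\item For all integers $v_j$ with $|v_j|\le L^{10}$, the vector $\sum_jv_ja_j/\rho_j$ has at most $X_*$ large entries in $F\setminus T_0$. Here \emph{large} means at least $L^{14}$ in absolute value.
\end{enumerate}
If $N<L^2$, then $\rho_j=t_j$ works, by \eqref{eq:tj}. So assume $N\ge L^2$.

\emph{Step 2: a sparse set of coordinates.} Put each coordinate of $F\setminus T_0$ in a set $S$ independently with probability $\theta=N/(w^{15}D)$. Let $\Xi$ be the set of vectors $\sum_jv_j2^{-k_j}a_j/t_j$ with integers $|v_j|\le L^{10}$ and $0\le k_j\le2L$. Then $|\Xi|=e^{O(wN)}$. Put $X_*=Cw^{16}D$ with $C$ large. We can fix $S$ so that
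\begin{itemize}
\item $|S|\le NL^2$;
\item $\sum_V\hat g(V)^2(16\Lambda^2)^{|V\cap S|}\le e^N$;
\item each $\xi\in\Xi$ with more than $X_*$ large entries in $F\setminus T_0$ has more than $2wN$ of them in $S$.
\end{itemize}
The first two follow from Markov's inequality. For the second, note that $u=16\Lambda^2\theta\le\delta/2$. So by Jensen's inequality, the expectation is at most $\|g\|_{(1+u)}^2\le e^{2uD}=e^{32N/w}$. The third follows from Chernoff's bound and a union bound.

\emph{Step 3: a stage at which the dominant monomials are cheap.} Start with $G=S$, and give each coordinate an exposure $e_i=0$. Perform $\lceil wL\rceil$ rounds, each consisting of three moves.
\begin{enumerate}[(1)]
\item Apply Lemma~\ref{lem:scale} to the $a_j^G$ and $t_j$, with $P=wN$. While some $\lambda_i>L$, delete $i$ from $G$ and apply the lemma again.
\item Increase each $e_i$, $i\in G$, by $\lambda_i/L$.
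\item Delete from $G$ all $i$ with $e_i\ge1$.
\end{enumerate}
We always have $t_j\le R_j\le2nt_j$. So by Lemma~\ref{lem:scale}(c), move (1) deletes at most $3N$ coordinates in total. By Lemma~\ref{lem:scale}(b), move (3) deletes at most $(w+1)N$.

Write a vertex as $(x',z)$, with $z\in\{\pm1\}^G$, and expand $g=\sum_{U\subseteq G}g_U(x')z^U$. Put $\mu_i=\Lambda^2\exp(2-e_i)\in[\Lambda^2,8\Lambda^2]$ and $\mu^U=\prod_{i\in U}\mu_i$. Consider
\[
\Theta=\sum_{U\subseteq G}\mu^U\,\Ex g_U^2=\sum_V\hat g(V)^2\mu^{V\cap G}.
\]
No move increases $\Theta$, and $1\le\Theta\le e^N$.

Just after move (2), sample $(U,x')$ with probability proportional to $\mu^Ug_U(x')^2$. Write $\lambda(U)=\sum_{i\in U}\lambda_i$. Move (2) has divided $\Theta$ by $\Ex e^{\lambda(U)/L}\ge e^{\Ex\lambda(U)/L}$. So in some round,
\begin{equation}\label{eq:cheap}
\Ex\lambda(U)\le N/w\qquad\text{and}\qquad\Ex2^{|U|}\le e^N,
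\end{equation}
the second bound coming from Step 2. Fix $G,\Gamma,A,R_j,\lambda,\mu$ as they are at this moment. Note that $\lambda_0\le1/w$ and $\lambda_i\le L$.

Let $\rho_j=2^{k_j}t_j\in[R_j,2R_j)$, with $k_j$ an integer. A vector $\xi$ as in (ii) lies in $\Xi$ and satisfies $|\xi^G|^2\le(L+1)L^{20}N$. So it has at most $N+|S\setminus G|\le2wN$ large entries in $S$. This proves (ii).

\emph{Step 4: proof of (i).} If $\tr(\Delta\Gamma)<N/4$, then at least half of the indices have $R_j<\sqrt2\,t_j$, and (i) follows from \eqref{eq:tj}. So assume $\tr(\Delta\Gamma)\ge N/4$.

We first find a target $q$. Let $\zeta$ be a centered Gaussian vector with covariance $\Gamma$. Put $q_i=\operatorname{sign}\zeta_i$ if $\lambda_i>0$, in which case $\Gamma_{ii}=1$. Otherwise let $q_i$ be the point of $[-1,1]$ nearest to $\zeta_i$. Then $\Ex q_i^2\le\Gamma_{ii}$, and $\Ex q_i\zeta_k=\kappa_i\Gamma_{ik}$ for some $\kappa_i\ge1/2$. Lemma~\ref{lem:scale} gives
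\[
\Ex\langle Aq,A\zeta\rangle=\sum_i\kappa_i(\Delta\Gamma)_{ii}\ge N/8,\qquad\Ex|Aq|^2\le N,\qquad\Ex|q|^2\le wN.
\]
Each $(A\zeta)_j$ is Gaussian with variance at most $1$. By H\"older's inequality, a uniformly random $j$ has $|(Aq)_j|\ge1/16$ with probability at least $c$. So we can fix $q$ with $|q|^2\le w^2N$ and with $|(Aq)_j|\ge1/16$ for at least $cN$ indices.

Let $d$ be the least integer with $w^{d-2}\ge L$, and let $X_k=w^{k-d+2}N$. Then $X_1\ge N/L\ge L$. Partition $G$ into
\[
G_k=\{i:N/X_k<\lambda_i\le wN/X_k\}\quad(k<d),\qquad G_d=\{i:\lambda_i\le1/w\}.
\]
By Lemma~\ref{lem:scale}, the conditions of Lemma~\ref{lem:steer} on the partition, on $A$ and on $q$ hold. For the random pair $(U,x')$, define
\[
Q(z)=\sum_{U'\subseteq G\setminus U}\frac{g_{U\cup U'}(x')}{g_U(x')}z^{U'}.
\]
Grouping terms according to $U\cup U'$, and using $\mu_i\ge\Lambda^2$, we get
\[
\Ex\sum_{U'\subseteq G_{\le k}}\hat Q(U')^2\Lambda^{|U'|}\le\Ex(1+1/\Lambda)^{|U\cap G_{\le k}|}\le e^{X_k/\Lambda}.
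\]
The last inequality follows from $|G_{\le k}|\le X_k$ for $k<d$, and from \eqref{eq:cheap} for $k=d$. So with probability at least $1/2$ the pair is \emph{good}, meaning that $\lambda(U)\le10N/w$, $|U|\le2N$, and $Q$ satisfies the hypothesis of Lemma~\ref{lem:steer} on $G\setminus U$.

Fix a good pair. We have $H_j(x',z)/R_j=\beta_j+(Az)_j$, where $\beta_j$ depends only on $x'$. Replacing $q$ by $-q$ if necessary, $|\beta_j+(Aq)_j|\ge1/16$ for at least $cN$ indices. Apply Lemma~\ref{lem:steer} on $G\setminus U$. The number $g_U(x')Q(z)$ is a signed average of $g$ over the coordinates in $U$. So each point given by the lemma extends to some $z\in\{\pm1\}^G$ with $|g(x',z)|\ge e^{-X_d}|g_U(x')|$.

The coordinates in $U$ contribute to $A(z-q)$ a vector of squared length at most $4(\lambda(U)+\lambda_0|U|)=O(N/w)$. Thus $|A(z-q)|^2=O(N/w)$, and at least $cN$ indices have $|H_j(x',z)|\ge R_j/32$. In other words, $(x',z)$ lies in the event $\mathcal F$ of (i). We have shown that every good pair satisfies
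\[
\Ex_z\big[g^21_{\mathcal F}\big](x')\ge2^{-2N}e^{-5X_d}g_U(x')^2.
\]
There are $e^{O(wN)}$ sets $U\subseteq S$ of size at most $2N$, and each has $\mu^U=e^{O(wN)}$. Moreover, the good pairs contribute at least $\Theta/2\ge1/2$ to $\Theta$. Summing over them gives $\Pr_g(\mathcal F)\ge e^{-O(w^2N)}$, which is (i).

\emph{Step 5: the frequencies.} Put $X_0=\lceil nL^{-10}\rceil$, and start with $T=T_0$. While some vector $\sum_j\epsilon_ja_j/\rho_j$ with $\epsilon_j\in\{0,\pm1\}$ has $X_0$ large entries in $F\setminus T$, add $X_0$ such coordinates to $T$.

Suppose this happens $M=\lceil3X_*/X_0\rceil\le L^{10}$ times. A randomly signed sum of the $M$ vectors is large at each added coordinate with probability at least $1/2$. This contradicts (ii). So the process stops sooner.

Next add to $T$ all $i$ with $\sum_ja_{ji}^2/\rho_j^2\ge2L^{28}$. For random signs $\epsilon_j$, each such entry is large with probability at least $1/12$. So this adds at most $12X_0$ coordinates, and $|T|=O(w^{16}D)$. Now (a) and (b) hold for $\omega_j=u/(L^{20}\rho_j)$, for any $u\in[1,2]$ and any $J$.

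By (i) and the pigeonhole principle, there is a set $J$ of at least $cN$ indices such that the event ``$|H_j|\ge\rho_j/64$ for all $j\in J$'' has $\Pr_g$-probability $e^{-O(w^2N)}$. At any vertex in this event, a uniform $u\in[1,2]$ gives $\Ex_u\log|\sin(\omega_jH_j)|\ge-O(w)$ for $j\in J$. By Jensen's inequality, the bound in (c) holds on average over $u$, and hence for a set of $u$ of positive measure. Only finitely many $u$ make a sine vanish at a vertex.
\end{proof}

\section{Products of sines and our slicing problem}\label{sec:main}

\subsection{States and labels}

A \textsf{state} consists of a face with free set $F$, a partition of the indices into \textsf{attached} and \textsf{pending} ones, and a function $f$ on the face. Each attached $j$ has a frequency $\omega_j$, and we write
\[
h_j=\sin(\omega_jH_j),\qquad\varphi_j=\omega_ja_j^F.
\]
The function $f$ is the product of the $h_j^\alpha$ over the attached $j$, and possibly of some sines left over from earlier states. None of these sines vanishes at a vertex. We write $\langle\cdot\rangle$ for expectation under the probability measure proportional to $f^2$.

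\paragraph{The initial state.} Take the face and the set $J$ of the Thinning Lemma, and put $\omega_j=\pi/(2H_j(y))$. Then $h_j(x)=\cos\langle\varphi_j,x\rangle$. At least half of the vertices have $\sum_J\langle\varphi_j,x\rangle^2=o(E)$. For each of them, the set of $j$ with $|\langle\varphi_j,x\rangle|>1$ has size $o(E)$. There are $e^{O(wE)}$ such sets. Remove the most frequent one from $J$, and attach the rest of $J$.

Since $\cos u\ge e^{-u^2}$ for $|u|\le1$, we get $\|f\|^2\ge e^{-O(\alpha E)}$. At most $E$ indices are pending. Perturb the $\omega_j$ slightly, so that no $h_j$ vanishes at a vertex.

Later states are obtained by fixing coordinates, by deleting factors, and by attaching $O(L)$ batches of indices with frequencies from the Escape Lemma. So in every state,
\begin{equation}\label{eq:small}
|\varphi_{ji}|\le1/10\qquad\text{and}\qquad\sum_{j\text{ attached}}|\varphi_j|^2\le E.
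\end{equation}

\begin{lemma}\label{lem:degree}
In every such state, any product $f'$ of some of the sine factors of $f$ satisfies $\|f'\|_{(1+\delta)}^2\le e^E$.
\end{lemma}
\begin{proof}
Expand each sine into two exponentials. This writes $f'$ as an average of unimodular multiples of $e^{\mathrm i\langle\xi,x\rangle}$, where $\xi$ is the sum of the frequency vectors of the factors with independent random signs. We have
\[
\|e^{\mathrm i\langle\xi,x\rangle}\|_{(1+\delta)}^2=\prod_i(1+\delta\sin^2\xi_i)\le e^{\delta|\xi|_*^2}.
\]
Write $\xi=\xi'+\xi''$, where $\xi'$ comes from the initial factors. By Lemma~\ref{lem:escape}(b), $|\xi''|_*^2=O(L^2\alpha^2nL^{-10})\le E$. Let $M=\sum\varphi_j\varphi_j^T$, summed over the initial frequency vectors. Then $M\preceq I$ and $\tr M\le E$. With $\zeta$ a standard Gaussian vector,
\[
\Ex e^{2\delta|\xi'|^2}=\Ex e^{\langle\zeta,\xi'\rangle/\sqrt{2\alpha}}\le\Ex e^{\zeta^TM\zeta/4}=\det(I-M/2)^{-1/2}\le e^{E/2}.
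\]
By convexity, $\|f'\|_{(1+\delta)}^2\le e^{E/2+2\delta E}\le e^E$.
\end{proof}

For every integer $r$, put
\[
N_r=16^{-r}E,\qquad\ell_r=16^rw^{10},\qquad\tau_r=\alpha w^2N_r.
\]
Thus $N_r\ell_r=wD$. Let $t_*=O(L)$ be the least integer with $N_{t_*}<1$.

An \textsf{item} is a pair $(j,s)$, where $j$ is attached and $s$ is an integer power of $2$. Its \textsf{weight} at a vertex is
\[
v(j,s)=(s/h_j)^{2\gamma}(1+s^2/h_j^2).
\]
For $0<b\le1$, an \textsf{$(r,b)$-label} is a set $B$ of items $(j,s_j)$ with distinct indices, for which there are numbers $u_{ji}$ $(i\in F)$ satisfying
\[
0\le u_{ji}\le\varphi_{ji}^2/s_j^2,\qquad\sum_iu_{ji}=\ell_r\ \text{ for each }j,\qquad\sum_ju_{ji}\le b\ \text{ for each }i.
\]
We call $u$ a \textsf{witness}, and write $j\in B$ if $j$ is the index of an item of $B$. Every subset of a label is a label. Put
\[
v_B=\prod_{j\in B}v(j,s_j),\qquad Z_{r,b}=\sum_{(r,b)\text{-labels }B}b^{|B|}v_B\ \ge1.
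\]
As we will see, $Z_{r,b}(x)$ is large whenever many hyperplanes slice disjoint sets of about $\ell_r$ edges at $x$.

The weights are chosen so that, with $f_B=f/\prod_{j\in B}h_j^\alpha$,
\begin{equation}\label{eq:fB}
f^2v_B=f_B^2\prod_{j\in B}s_j^{2\gamma}(h_j^2+s_j^2).
\end{equation}
An item of an $(r,b)$-label has $s^2\le|\varphi_j|^2/\ell_r$. Summing over these $s$, we have
\begin{equation}\label{eq:crude}
h_j^{2\alpha}\Big(1+\sum_sv(j,s)\Big)\le1+\sum_ss^{2\gamma}(1+s^2)\le\exp\big(O(\alpha)|\varphi_j|^2/\ell_r\big).
\end{equation}

Put $\epsilon_0=1/2$ and $\epsilon_a=16^{-a}$ for $a\ge1$. Put $b_{-1}=1$ and $b_a=b_{a-1}-\epsilon_a$, so that $b_a>2/5$. For $0\le t\le t_*$, call a state \textsf{$t$-good} if at most $N_t$ indices are pending, $\|f\|^2\ge e^{-\tau_0/2}$, and
\begin{equation}\label{eq:good}
\langle Z_{r,b_{t-1-r}}\rangle\le e^{\tau_r}\qquad\text{for all }r<t.
\end{equation}
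For $r<0$, \eqref{eq:good} already follows from the bound on $\|f\|$, by \eqref{eq:small} and \eqref{eq:crude}. So the initial state is $0$-good.

\subsection{A random label is small}

In a $t$-good state, sample a vertex $x$ and a $(t,1)$-label $B$ with probability proportional to $f(x)^2v_B(x)$. Fix a witness for each label, and let $T(B)=\{i:\sum_ju_{ji}>1/2\}$. Then $|T(B)|\le2\ell_t|B|$.

For $r=t-a$ with $a\ge0$, let $Z_r^B$ be the part of the sum $Z_{r,b_a}$ over labels $B'$ that share no index with $B$. When $a=0$, we also require $B'$ to have a witness that vanishes on $T(B)$. In both cases $B\cup B'$ is an $(r,b_{a-1})$-label: multiply the witness of $B$ by $16^{-a}$. Since $\epsilon_a+b_a=b_{a-1}$, the binomial theorem gives $\sum_B\epsilon_a^{|B|}v_BZ_r^B\le Z_{r,b_{a-1}}$. Therefore
\begin{equation}\label{eq:merge}
\Ex\big[\epsilon_a^{|B|}Z_r^B(x)\big]\le\langle Z_{r,b_{a-1}}\rangle/\langle Z_{t,1}\rangle.
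\end{equation}

\begin{lemma}\label{lem:label}
In a $t$-good state, $\Ex|B|=o(N_t)$, uniformly in $0\le t\le t_*$.
\end{lemma}
\begin{proof}
By \eqref{eq:small}, a label has at most $64E/\ell_t=o(N_t)$ items with $s>1/8$. Call an item \emph{near} if $s\le1/8$ and $|h_j(x)|\le2s$, and \emph{far} if $|h_j(x)|>2s$.

\emph{Near items.} Consider the vector-valued functions
\[
\Psi_B=f_B\bigotimes_{j\in B}s_j^\gamma\,(h_j,s_j).
\]
By \eqref{eq:fB}, $|\Psi_B|^2=f^2v_B$. So $\sum_B\|\Psi_B\|^2\ge\|f\|^2\ge e^{-\tau_0/2}$. Each component of $\Psi_B$ is a constant times a product of factors of $f$. By Lemma~\ref{lem:degree} and \eqref{eq:crude}, $\sum_B\|\Psi_B\|_{(1+\delta)}^2\le e^{O(\alpha E)}$. Jensen's inequality and \eqref{eq:inf} now give
\begin{equation}\label{eq:energy}
\frac{\sum_B\sum_i\Ex_x|\Psi_B(x)-\Psi_B(x^{\oplus i})|^2}{\sum_B\|\Psi_B\|^2}=O(\tau_0/\delta)=O(D),
\end{equation}
where $\Ex_x$ denotes the uniform average.

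Fix $x,B,i$. Let $\vartheta_j$ be the angle between $(h_j(x),s_j)$ and $(h_j(x^{\oplus i}),s_j)$. Flipping $x_i$ changes the argument of the sine by $2|\varphi_{ji}|\le1/5$. For a near item we have $|h_j(x)|\le1/4$, so $h_j$ changes by some amount $\eta\ge|\varphi_{ji}|$. Hence
\[
\sin^2\vartheta_j\ge\frac{\eta^2}{5(\sqrt5\,s_j+\eta)^2}\ge c\min(1,\varphi_{ji}^2/s_j^2)\ge c\,u_{ji}.
\]
Cosines of angles multiply under tensor products, and $\sum_ju_{ji}\le1$. Therefore
\[
|\Psi_B(x)-\Psi_B(x^{\oplus i})|^2\ge|\Psi_B(x)|^2\Big(1-\prod_j\cos^2\vartheta_j\Big)\ge c\,|\Psi_B(x)|^2\sum_{j\text{ near}}u_{ji}.
\]
Sum over $i$ and use \eqref{eq:energy}. The expected number of near items is $O(D/\ell_t)=O(N_t/w)$.

\emph{Far items.} For $k=1,2,4,8,\ldots$, say that an item has class $k$ at $x$ if $2^k<|h_j(x)|/s\le2^{2k}$. Fix $k$, and put $a=2(k+w^3)$ and $r=t-a$.

Let $Y(x)$ be the largest size of an $(r,2/5)$-label all of whose items satisfy $|h_j(x)|\le2^{-a}s$. Each such item has weight at least $2^{2\alpha a}$. Removing from this label the indices of $B$, we see that $\log Z_r^B(x)\ge\alpha a(Y(x)-|B|)$. By \eqref{eq:good}, \eqref{eq:merge} and Jensen's inequality, $\Ex\log Z_r^B\le\tau_r+3a\,\Ex|B|$. So
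\begin{equation}\label{eq:Y}
\Ex Y\le16^aw^2N_t/a+2\,\Ex|B|.
\end{equation}

Now fix $x$, and put $M=\lfloor\frac25\cdot16^a\rfloor$. Take a maximal family of $(t,1)$-labels with pairwise disjoint index sets, each consisting of $\lfloor Y/M\rfloor+1$ items of class $k$. This family has fewer than $M$ members. Otherwise, take the union of $M$ members, multiply each $s$ by $4^a$, and divide the witnesses by $16^a$. Since $a\ge2k$, this gives a label of the kind counted by $Y$, but with more than $Y$ items.

So the family uses at most $Y+M$ indices. By maximality, $B$ has at most $Y/M$ items of class $k$ on the other indices. Given $x$, an item belongs to $B$ with probability at most its weight, because subsets of labels are labels. The class $k$ items with a given index have total weight at most $4\cdot2^{-2\gamma k}\le16^{-2a}$. Hence, given $x$, the expected number of class $k$ items in $B$ is at most
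\[
Y/M+(Y+M)16^{-2a}=O\big(16^{-a}(Y+1)\big).
\]
By \eqref{eq:Y}, the unconditional expectation is $O\big(w^2N_t/a+16^{-a}(\Ex|B|+1)\big)$. Summing over $k$, we have $\sum1/a=O(w^{-3}\log w)$. Since $N_t\ge1/16$, the expected number of far items is $o(N_t)+o(\Ex|B|)$. As $|B|\le m$, the lemma follows.
\end{proof}

\subsection{The main theorem}

\begin{lemma}\label{lem:induct}
There is a $t_*$-good state with $|F|=n-O(n/w)$.
\end{lemma}
\begin{proof}
For $t=0,\ldots,t_*-1$, we turn a $t$-good state into a $(t+1)$-good state. We perform one release, followed by $O(1)$ attachments. For $0\le r\le t$, write $a=t-r$. Before the release, put $W_r=\langle Z_{r,b_{a-1}}\rangle$ for $r<t$, and $W_t=1$. After the release, $W_r$ denotes $\langle Z_{r,b_a}\rangle$ in the current state.

\emph{Release.} Sample $(x,B)$ as above. Expand $\prod_{j\in B}(h_j^2+s_j^2)$ in \eqref{eq:fB}, and sample one term in proportion to its value at $x$. Let $I$ be the set of indices contributing $h_j^2$ to this term. Fix the coordinates in $T(B)$ as in $x$. Make the indices of $B$ pending, and replace $f$ by the restriction $f_{\rm new}$ of $f_B\prod_{j\in I}h_j$.

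Given $B$, $I$ and the fixed coordinates, the law of $x$ is proportional to $f_{\rm new}^2$. Also, the new $Z_{r,b_a}$ is at most $Z_r^B$. So \eqref{eq:merge} gives $\Ex[\epsilon_a^{|B|}W_r^{\rm new}]\le W_r$. Further, by \eqref{eq:crude},
\[
\Ex\|f_{\rm new}\|^{-2}=\frac{\sum_B\prod_{j\in B}s_j^{2\gamma}(1+s_j^2)}{\|f\|^2\langle Z_{t,1}\rangle}\le e^{O(\alpha N_t)}\|f\|^{-2}.
\]
By Lemma~\ref{lem:label} and Markov's inequality, some outcome satisfies, for all $r$,
\[
|B|\le N_t,\qquad W_r^{\rm new}\le10(a+1)^2\epsilon_a^{-N_t}W_r,\qquad\|f_{\rm new}\|^{-2}\le10\,e^{O(\alpha N_t)}\|f\|^{-2}.
\]
We have fixed at most $2wD$ coordinates, and at most $2N_t$ indices are pending.

\emph{Attachment.} Suppose that more than $N_{t+1}$ indices are pending. As long as $\|f\|^2\ge e^{-\tau_0/2}$, Lemma~\ref{lem:degree} shows that $g=f/\|f\|$ satisfies the hypothesis of the Escape Lemma, since $E+\tau_0\le\delta D$. Apply that lemma to the pending forms. Attach the indices in $J$, multiplying $f$ by $\prod_Jh_j^\alpha$. Then fix the coordinates in $T$ at random, according to the measure proportional to the square of this product.

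A label in the new state is an old label together with some items with indices in $J$. By \eqref{eq:crude} and Lemma~\ref{lem:escape}(a), we have pointwise
\[
f_{\rm new}^2Z^{\rm new}_{r,b_a}\le e^{O(\alpha N_r/L^9)}f^2Z_{r,b_a}.
\]
By Lemma~\ref{lem:escape}(c) and Markov's inequality, some outcome satisfies, for all $r$,
\[
W_r^{\rm new}\le10(a+1)^2e^{O(\alpha wN_t+\alpha N_r/L^9)}W_r,\qquad\|f_{\rm new}\|^{-2}\le10\,e^{O(\alpha wN_t)}\|f\|^{-2}.
\]
Each attachment removes a constant fraction of the pending indices. After $O(1)$ attachments, at most $N_{t+1}$ are pending.

\emph{The accumulated losses.} For each $r\ge0$, $\log W_r$ starts at $0$ in stage $r$. In stage $r+a$ it increases by
\[
O\big(\alpha w(a+1)16^{-a}N_r+\alpha N_r/L^9+\log(a+2)\big).
\]
Here $a<t_*-r$, and $N_r\ge16^{t_*-r-1}$. So at all times $\log W_r=O(\alpha wN_r)\le\tau_r$. Similarly, at all times $\log\|f\|^{-2}=O(\alpha wE)\le\tau_0/2$. The number of coordinates fixed in all the stages is $O(Lw^{16}D)=O(n/w)$. Thus all the hypotheses used above hold throughout.
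\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the state given by Lemma~\ref{lem:induct}. Since $N_{t_*}<1$, every index is attached. By Lemma~\ref{lem:label},
\[
1/\langle Z_{t_*,1}\rangle=\Pr(B=\emptyset)=1-o(1).
\]
Also $\sum_{0\le r<t_*}e^{-\tau_r}=o(1)$. So by \eqref{eq:good} and Markov's inequality, some vertex $x$ of the face satisfies
\[
Z_{t_*,1}(x)<2\qquad\text{and}\qquad Z_{r,2/5}(x)\le e^{2\tau_r}\quad(0\le r<t_*).
\]

Assign each direction $i\in F$ whose edge at $x$ is sliced to one hyperplane that slices it. Let $n_j$ be the number of directions assigned to $j$. If $i$ is assigned to $j$, then $|H_j(x)|<2|a_{ji}|$, and hence $|h_j(x)|<2|\varphi_{ji}|$. Let $s_j$ be the power of $2$ with $2|h_j(x)|\le s_j<4|h_j(x)|$. Then $v(j,s_j)\ge4^\alpha$, and $\varphi_{ji}^2/s_j^2\ge1/64$ for all $i$ assigned to $j$.

Consequently, the items $(j,s_j)$ with $n_j\ge64\ell_r$ form an $(r,2/5)$-label. A witness is $u_{ji}=\ell_r/n_j$ on the directions assigned to $j$. If this label has $k$ items, then $Z_{r,2/5}(x)\ge e^{\alpha k}$. So $k\le2w^2N_r$ for $0\le r<t_*$, and $k=0$ for $r=t_*$. It follows that
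\[
\sum_jn_j\le64\ell_0m+\sum_{0\le r<t_*}64\ell_{r+1}\cdot2w^2N_r=O(w^{10}m+Lw^3D)=O(n/w).
\]
There are only $O(n/w)$ directions outside $F$. This completes the proof.
\end{proof}

\section{An application and an open problem}\label{sec:appl}

The link between slicing and threshold circuits is well known (see~\cite{S,YY}). Through it, we get the following.

\begin{corollary}
For large $n$, every layered threshold circuit computing the parity of $n$ bits has more than $n/(\sqrt{\log n}\,(\log\log n)^{22})$ gates in its first layer. The depth and the weights may be arbitrary.
\end{corollary}
\begin{proof}
Shift the thresholds slightly so that no first layer hyperplane contains a vertex, without changing any gate's values. Parity changes along every edge, so some first layer gate does too. Hence these hyperplanes slice all the edges, and Theorem~\ref{thm:main} applies.
\end{proof}

The factor $\sqrt{\log n}$ arises because we pay about $m^2/n$ coordinates separately at each of $\log n$ levels. We do not know how to make the levels share this cost.

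\begin{openproblem}
Is $S(n)\ge n/(\log n)^{o(1)}$? More strongly, is there a constant $c>0$ such that any $cn$ hyperplanes leave a vertex at which half of the edges are unsliced?
\end{openproblem}

\end{document}
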